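\documentclass[12pt,reqno]{amsart}
\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\BB}{\mathcal{BB}_n}
\newcommand{\GFP}{\mathcal{GF}_n|_{\mathcal{P}}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Opt}{Opt}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\title{Classifying polytropes by shortcuts and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tropical types of polytropes correspond to the cones of a Gr\"obner fan on the polytrope region. Tran showed that these cones are indexed by compatible sets of triangle and bipartite monomials, and that they form the common refinement of the polytrope region and the bipartite binomial fan. We give a short, self-contained proof. Given two transport plans with the same net outflow, we shortcut both until they are bipartite, and then split the pair into matchings. Neither operation depends on the costs, and the theorem reduces to one chain of inequalities that covers cones of all dimensions.
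\end{abstract}
\maketitle

\section{Introduction}

Fix vectors $c_1,\ldots,c_m\in\R^n$. Their min-plus combinations $\min(z_1+c_1,\ldots,z_m+c_m)$, with $z\in\R^m$, form a \emph{tropical polytope} in $\TP^{n-1}=\R^n/\R(1,\ldots,1)$. If this set is also convex in the usual sense, it is a \emph{polytrope} \cite{JK}. Polytropes are the cells from which all tropical polytopes are assembled \cite{DS}, and they are also known as alcoved polytopes of type A \cite{LP}. Each is the solution set of a system $y_i-y_j\le c_{ij}$, where the matrix $c$ obeys the triangle inequality. The cone $\Pn$ of such matrices is the \emph{polytrope region}.

Joswig and Kulas \cite{JK} began the classification of polytropes by tropical type. Tran \cite{Tran} identified the types with the cones of a Gr\"obner fan $\GFP$ on $\Pn$. The main result of that paper, \cite[Theorems 25 and 29]{Tran}, says that the cone containing $c$ is determined by two pieces of data: which triangle inequalities are tight, and which matchings between disjoint sets of nodes are cheapest. The proof starts from the theorem that the circuits of a totally unimodular matrix form a universal Gr\"obner basis. It then discards redundant circuits by a case analysis on sources, sinks and path lengths \cite[Proposition 23]{Tran}.

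The closest later work concerns symmetric $c$. Gordon and Petrov \cite[Theorem 3]{GP} used Helly's theorem to describe the faces of the Lipschitz polytope of a metric by cyclic inequalities. Delucchi, K\"uhne and M\"uhlherr \cite[\S 2.2]{DKM} reduced these inequalities to two-edge paths and vertex-disjoint edges, by induction on the number of shared nodes. Types of polytropes have also been described through central subdivisions of the fundamental polytope, by Joswig and Schr\"oter and by Am\'endola and Ferry (see \cite[Theorem 3.9]{AF}), and through the type fan of alcoved polytopes \cite{EKM}.

This paper proves Tran's result, Theorems \ref{thm:S} and \ref{thm:fan} below, without computing a Gr\"obner basis. We compare two cost matrices directly, using two classical operations on transport plans. The first replaces a path $i\to j\to k$ by the edge $i\to k$. This is the usual passage from transshipment to transportation (cf.\ \cite{Orden}), and it is one of the cases in Tran's analysis. The second splits a balanced directed graph into cycles. Such alternating cycles also underlie the description of triangulations of products of simplices by trees and matchings \cite[\S 12]{Postnikov}, \cite{OY}. Our contribution is to apply both operations to a pair of competing plans before any cost is chosen. One decomposition then serves for both cost matrices, so ties and boundary cones need no separate treatment. The argument uses no unimodularity, linear programming duality or Helly's theorem.

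\textbf{Organization.} Section \ref{sec:background} expresses initial ideals in terms of optimal plans. Section \ref{sec:types} does the same for tropical types. Section \ref{sec:main} proves the two theorems, and these proofs use nothing from Section \ref{sec:types}. Section \ref{sec:summary} is a summary.

\textbf{Notation.} Let $n\ge2$ and $[n]=\{1,\ldots,n\}$. An \emph{edge} is a pair $i\to j$ of distinct nodes in $[n]$. A vector $c\in\R^{n^2-n}$ assigns a cost $c_{ij}$ to each edge, and we put $c_{ii}=0$. Results of \cite{Tran} are numbered as in the arXiv version.

\section{Background}\label{sec:background}

\subsection{The all-pairs shortest path program}
A \emph{plan} is a vector $u\in\mathbb{N}^{n^2-n}$, viewed as a directed multigraph with $u_{ij}$ copies of the edge $i\to j$. Its \emph{cost} is $c\cdot u$, and its \emph{net outflow} at node $i$ is $\sum_j u_{ij}-\sum_j u_{ji}$. Write $u\sim v$ if $u$ and $v$ have the same net outflow at every node. A plan $u$ is \emph{optimal} for $c$ if $c\cdot u\le c\cdot v$ for all $v\sim u$. Let $\Opt(c)$ be the set of optimal plans.

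\subsection{The Gr\"obner fan}
The toric ideal of this program is
\[ I=\langle x^u-x^v : u\sim v\rangle\subset\R[x_{ij}: i\ne j]. \]
The initial form $\ini_c(f)$ of a polynomial $f$ is the sum of its terms of greatest cost, and $\ini_c(I)$ is the ideal generated by the initial forms of the elements of $I$. Put
\[ \C_c=\{c'\in\R^{n^2-n}:\ini_{c'}(I)=\ini_c(I)\}. \]

\begin{defn}
The \emph{polytrope region} is the cone
\[ \Pn=\{c\in\R^{n^2-n}: c_{ij}+c_{jk}\ge c_{ik}\text{ for all } i,j,k\in[n]\}. \]
The \emph{polytrope complex} $\GFP$ is the Gr\"obner fan of $I$ on this region. Its cones are the sets $\C_c$ with $c\in\Pn$, or equivalently their closures.
\end{defn}

The next lemma is the standard link between toric ideals and integer programs (cf.\ \cite{ST}). We include a proof that allows ties.

\begin{lem}\label{lem:initial}
For $c,c'\in\R^{n^2-n}$, one has $\ini_c(I)=\ini_{c'}(I)$ if and only if $\Opt(c)=\Opt(c')$.
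\end{lem}
\begin{proof}
Let $V_c$ be the space of polynomials whose coefficients on the optimal plans of each $\sim$-class sum to zero. It depends only on $\Opt(c)$, and $x^u\in V_c$ if and only if $u\notin\Opt(c)$. So it suffices to show that $\ini_c(I)=V_c$.

The space $V_c$ is spanned by the monomials $x^u$ with $u$ not optimal, and the binomials $x^u-x^v$ with $u\sim v$ both optimal. Each is the initial form of a binomial in $I$, so $V_c\subseteq\ini_c(I)$.

Conversely, $\ini_c(I)$ is spanned by the forms $\ini_c(f)$ with $f\in I$, because $x^w\ini_c(f)=\ini_c(x^wf)$. The coefficients of such an $f$ sum to zero on each $\sim$-class. Suppose $x^u$ occurs in $\ini_c(f)$ and $u$ is optimal. Then every term of $f$ in the class of $u$ costs at most $c\cdot u$, hence exactly $c\cdot u$. So all these terms are optimal and occur in $\ini_c(f)$. Thus $\ini_c(f)\in V_c$.
\end{proof}

\section{Polytropes and their types}\label{sec:types}

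This section explains why $\GFP$ classifies polytropes \cite[Theorem 17]{Tran}. For $c\in\Pn$ and $y\in\TP^{n-1}$, let
\[ \Pol(c)=\{y: y_i-y_j\le c_{ij}\text{ for all } i,j\},\qquad G_c(y)=\{i\to j: y_i-y_j=c_{ij}\}. \]
We use two standard facts.
\begin{itemize}
\item The map $c\mapsto\Pol(c)$ is a bijection from $\Pn$ to the polytropes in $\TP^{n-1}$, and $\Pol(c)$ is the tropical polytope generated by the columns of $c$ \cite{DS,JK,Butkovic}.
\item A plan is optimal for $c$ if and only if all its edges lie in $G_c(y)$ for some $y\in\Pol(c)$. This is complementary slackness for integer minimum cost flows \cite[Chapter 9]{AMO}.
\end{itemize}

The type of a point $y$ records, for each column $j$, the indices $i$ that maximize $y_i-c_{ij}$ \cite{DS}. For $y\in\Pol(c)$ the maximum is $y_j$, so the type carries the same information as $G_c(y)$. We therefore identify the \emph{tropical type} of $\Pol(c)$ with the set of graphs $\{G_c(y):y\in\Pol(c)\}$.\footnote{In \cite{Tran}, tropically proportional columns are listed only once. This loses no information: the columns proportional to column $j$ have the same maximizers as column $j$, and their indices are exactly those that are maximizers for column $j$ at every $y\in\Pol(c)$.}

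\begin{prop}\label{prop:types}
For $c,c'\in\Pn$, the polytropes $\Pol(c)$ and $\Pol(c')$ have the same tropical type if and only if $\C_c=\C_{c'}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:initial}, we must show that the tropical type and $\Opt(c)$ determine each other. The second fact above gives $\Opt(c)$ in terms of the type. It also shows that the maximal graphs $G_c(y)$ are the maximal supports of optimal plans. These are the graphs of the vertices of $\Pol(c)$. The graph of a convex combination with positive weights is the intersection of the graphs of the points combined. So the type consists of all intersections of one or more maximal graphs, and it is determined by $\Opt(c)$.
\end{proof}

\section{The polytrope complex}\label{sec:main}

\subsection{Triangle and bipartite monomials}

\begin{defn}\label{def:monomials}
A \emph{triangle monomial} is a plan $t$ with two edges $i\to j\to k$, where $i=k$ is allowed. Its \emph{slack} is $\delta_c(t)=c_{ij}+c_{jk}-c_{ik}$, and it is \emph{tight} if $\delta_c(t)=0$.

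Let $K,L\subseteq[n]$ be disjoint sets of equal size. A \emph{bipartite monomial} from $K$ to $L$ is a perfect matching of $K$ with $L$, with all edges directed from $K$ to $L$. It is \emph{cheapest} if no bipartite monomial from $K$ to $L$ costs less.
\end{defn}

\begin{defn}\label{def:S}
For $c\in\Pn$, let $S(c)$ be the set of all tight triangle monomials and all cheapest bipartite monomials. For a set $S$ of triangle and bipartite monomials, put
\[ \C_S=\{c\in\Pn: S(c)=S\}. \]
Call $S$ \emph{compatible} if $\C_S\ne\emptyset$.
\end{defn}

We compare these conventions with those of \cite{Tran}. As printed, \cite[Definition 24]{Tran} imposes conditions only for members of $S$, and requires each bipartite member to be the unique cheapest matching. Read literally, it cannot record ties, and $S=\emptyset$ gives all of $\Pn$. The proof of \cite[Theorem 25]{Tran} takes $S$ to be the set of all optimal monomials. By Lemma \ref{lem:monomials} below, Definition \ref{def:S} is exactly this reading.

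The other differences are harmless. Repeated indices in $K$ and $L$ are formally allowed in \cite{Tran}, but the monomials must come from circuits, which are simple cycles. Our bipartite monomials with $|K|\le1$ belong to every $S(c)$. For $n\ge3$, the slack of $i\to j\to i$ is the sum of the slacks of $i\to j\to k$ and $j\to i\to k$, for any third node $k$. So both kinds of degenerate monomials can then be omitted, as they are in \cite{Tran}.

\subsection{Two operations on plans}
Call a plan \emph{bipartite} if no node has both an incoming and an outgoing edge. The net outflow of a bipartite plan determines all its in-degrees and out-degrees.

\begin{lem}[Shortcutting]\label{lem:shortcut}
For every plan $u$ there are a bipartite plan $\bar u\sim u$ and triangle monomials $t_1,\ldots,t_p$, with $p\ge0$, such that
\begin{equation}\label{eqn:shortcut}
c\cdot u=c\cdot\bar u+\delta_c(t_1)+\cdots+\delta_c(t_p)\qquad\text{for all } c\in\R^{n^2-n}.
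\end{equation}
In particular, $c\cdot\bar u\le c\cdot u$ for all $c\in\Pn$.
\end{lem}
\begin{proof}
While the plan contains a triangle monomial $i\to j\to k$, replace it by $i\to k$, or delete it if $i=k$. Each step preserves the net outflow and lowers the cost by the slack. It also lowers the number of edges, so the process ends at a bipartite plan.
\end{proof}

\begin{lem}[Splitting]\label{lem:split}
If $u\sim v$ are bipartite plans, then $u=u_1+\cdots+u_q$ and $v=v_1+\cdots+v_q$, where for each $r$ the plans $u_r$ and $v_r$ are bipartite monomials between the same two sets.
\end{lem}
\begin{proof}
Call a node a source or a sink if its net outflow is positive or negative, respectively. All edges of $u$ and $v$ go from sources to sinks. Reverse the edges of $v$ and add them to $u$. Now every node has equal in-degree and out-degree, so the edges can be partitioned into directed cycles without repeated nodes, possibly of length two. Each cycle leaves its sources along edges of $u$, and its sinks along reversed edges of $v$. So it gives two matchings $u_r$ and $v_r$ from its sources to its sinks.
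\end{proof}

\begin{ex}
Let $u$ have edges $1\to3$, $2\to4$ and $1\to5\to4$. One shortcut gives the plan $\bar u$ with edges $1\to3$, $2\to4$, $1\to4$. The only other bipartite plan in this class has edges $1\to4$, $2\to3$, $1\to4$. The pair splits into the common edge $1\to4$ and the two matchings from $\{1,2\}$ to $\{3,4\}$. So for $c\in\mathcal{P}_5$, the plan $u$ is optimal exactly when $c_{15}+c_{54}=c_{14}$ and $c_{13}+c_{24}\le c_{14}+c_{23}$.
\end{ex}

\subsection{Indexing the cones}

\begin{lem}\label{lem:monomials}
For $c\in\Pn$, the set $S(c)$ consists of the triangle and bipartite monomials that are optimal for $c$.
\end{lem}
\begin{proof}
Let $u$ be a bipartite monomial from $K$ to $L$. Any $v\sim u$ costs at least as much as $\bar v$, which is again a bipartite monomial from $K$ to $L$. So $u$ is optimal if and only if it is cheapest. In particular, single edges and the empty plan are optimal. Hence $i\to j\to k$ is optimal if and only if it costs $c_{ik}$.
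\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:key}
For $c,c'\in\Pn$, one has $S(c)\subseteq S(c')$ if and only if $\Opt(c)\subseteq\Opt(c')$.
\end{prop}
\begin{proof}
The `if' direction follows from Lemma \ref{lem:monomials}. Suppose $S(c)\subseteq S(c')$. Let $u\in\Opt(c)$ and $v\sim u$. Shortcut $u$ and $v$ by Lemma \ref{lem:shortcut}, and write $\bar u=\sum_r u_r$ and $\bar v=\sum_r v_r$ by Lemma \ref{lem:split}.

Since $u$ is optimal for $c$, equation \eqref{eqn:shortcut} shows that the triangles $t_1,\ldots,t_p$ used to shortcut $u$ are tight for $c$, and that $\bar u$ is optimal for $c$. Each $u_r$ is then cheapest for $c$, as otherwise replacing it would improve $\bar u$. So all these monomials lie in $S(c)$, and hence in $S(c')$. Therefore
\[
c'\cdot u\;=\;c'\cdot\bar u\;=\;\sum_r c'\cdot u_r\;\le\;\sum_r c'\cdot v_r\;=\;c'\cdot\bar v\;\le\;c'\cdot v .
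\]
As $v\sim u$ was arbitrary, $u\in\Opt(c')$.
\end{proof}

\begin{thm}[{Tran \cite[Theorem 25]{Tran}}]\label{thm:S}
For every $c\in\Pn$, one has $\C_c=\C_{S(c)}$. Consequently, the cones of $\GFP$ correspond bijectively, via $S\mapsto\C_S$, to the compatible sets $S$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:initial}, $c'\in\C_c$ if and only if $\Opt(c')=\Opt(c)$. In that case single edges and the empty plan are optimal for $c'$, by Lemma \ref{lem:monomials} applied to $c$. Comparing them with triangle monomials gives $c'\in\Pn$. For $c'\in\Pn$, Proposition \ref{prop:key} says that $\Opt(c')=\Opt(c)$ if and only if $S(c')=S(c)$. Thus $\C_c=\C_{S(c)}$. The compatible sets are exactly the sets $S(c)$, and distinct ones give disjoint non-empty cones.
\end{proof}

\subsection{The fan structure}
Regard $\Pn$ as the fan of its faces. This is the restriction to $\Pn$ of the fan of linearity of the polytrope map \cite{TranLin}, which records which paths are shortest. Indeed, for $c\in\Pn$, a path $i_0\to\cdots\to i_m$ is shortest if and only if the triangles $i_0\to i_s\to i_{s+1}$, for $0<s<m$, are all tight.

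\begin{defn}
For $K$ and $L$ as in Definition \ref{def:monomials}, let $\BB(K,L)$ be the inner normal fan of the convex hull of the bipartite monomials from $K$ to $L$. The \emph{bipartite binomial fan} $\BB$ is the common refinement of all the fans $\BB(K,L)$.
\end{defn}

The maximal cones of $\BB(K,L)$ are the regions on which a given matching is cheapest, so this agrees with the definition in \cite{Tran}.

\begin{thm}[{Tran \cite[Theorem 29]{Tran}}]\label{thm:fan}
The polytrope complex $\GFP$ is the common refinement of $\Pn$ and $\BB$.
\end{thm}
\begin{proof}
Two points of $\Pn$ lie in the same relatively open face if and only if they have the same tight triangles. Two points lie in the same relatively open cone of $\BB(K,L)$ if and only if they have the same cheapest matchings from $K$ to $L$. So the relatively open cones of the common refinement are the non-empty sets $\C_S$. By Theorem \ref{thm:S}, these are the cones $\C_c$ with $c\in\Pn$.
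\end{proof}

\begin{cor}
Compatible sets index the tropical types of polytropes in $\TP^{n-1}$. Those with no monomial $i\to j\to i$ index the full-dimensional types. Those with no triangle monomial at all are in bijection with the cones of $\BB$.
\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{prop:types} and Theorem \ref{thm:S}. On $\Pol(c)$, the function $y_i-y_j$ has range $[-c_{ji},c_{ij}]$, the endpoints being attained at columns $i$ and $j$. So some defining inequality is tight on all of $\Pol(c)$ if and only if some $i\to j\to i$ is tight. This gives the second claim. Finally, adding a large constant to every edge cost makes all slacks positive and preserves the cheapest matchings. So every relatively open cone of $\BB$ meets the interior of $\Pn$, and the third claim follows from Theorem \ref{thm:fan}.
\end{proof}

\section{Summary and open problems}\label{sec:summary}

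The initial ideal $\ini_c(I)$ carries the same information as the set of optimal plans. Any two competing plans differ by shortcuts and by exchanges of matchings, and these can be chosen independently of $c$. On the polytrope region, the optimal plans are therefore determined by the tight triangles and the cheapest matchings. This gives both the indexing of the cones of $\GFP$ and its description as a refinement.

We have not repeated the computer enumerations of \cite{Tran} for $n=4$ and $n=5$. Our proof also leaves open the question, raised there, of an intrinsic characterization of the compatible sets.

\end{document}
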